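# Chiral Supersymmetry of $N=4$ SYM with Varying Coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study 4d $N=4$ Super-Yang-Mills (SYM) on $\mathbb R^{1,1}\times C$ with a coupling $\tau$ that varies over the curve $C$, allowing any gauge group and all 2d Poincaré invariant sources of the stress tensor multiplet. We show that the number of right-moving supercharges takes exactly the values $n=0,1,2,3,4,6,8$. Every smooth $\tau$, holomorphic or not, is compatible with $(0,2)$ supersymmetry, and a vortex equation gives $(0,3)$. The $(0,6)$ duality twist of Lawrie, Schäfer-Nameki and Weigand turns out to preserve only $(0,2)$ unless a curvature vanishes. We solve for all backgrounds with $n\ge5$ and construct a $(0,6)$ theory from two rational elliptic surfaces. For the abelian theory we compute spectra and gravitational anomalies, including those with non-holomorphic coupling.

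## 1 Introduction

Twisted compactification of $N=4$ SYM on a curve is a standard source of 2d supersymmetric theories [2,3]. When the coupling varies along the curve, the twist must also involve the duality bundle [4,5]. This is the situation on a wrapped D3-brane in F-theory [6]. Lawrie, Schäfer-Nameki and Weigand [1] listed such twists for holomorphic $\tau$, with supersymmetry $(0,2)$, $(0,4)$, $(0,6)$ and $(0,8)$. They computed spectra and anomalies for those with a brane realization, and left the realization of the $(0,6)$ twist open. Later work addressed the holographic duals and the anomalies of brane stacks [7,8].

A twist is a special background of conformal supergravity. Maxfield [9] wrote down the general supersymmetry conditions with varying $\tau$ and asked for their systematic study. Choi, Fernández-Melgarejo and Sugimoto [10] derived such conditions directly from the action. For couplings depending on two spatial coordinates they solved them assuming $SO(3)\times SO(3)$ or $SO(2)\times SO(4)$ symmetry. The first family extends the Janus configurations of [11].

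In this paper we make no assumption on the unbroken R-symmetry or on $\tau$, and determine which amounts of chiral supersymmetry are possible. The answer is

$$
n\in\{0,1,2,3,4,6,8\}. \tag{1.1}
$$

Each non-zero value occurs as a $(0,n)$ theory on a compact curve, possibly with defects, and with non-constant coupling. Table 1 summarizes the backgrounds.

| $n$ | Coupling | Background | Section |
|---|---|---|---|
| 1 | any | any metric and $U(3)$ connection of fixed determinant | 3.1 |
| 2 | any | any metric and flat $SL(2,\mathbb C)$ connection | 3.1 |
| 3 | non-holomorphic | solutions of (3.5) | 3.2 |
| 4 | holomorphic or Janus type | families containing those of [1,10] | 3.1, 3.2 |
| 5, 7 | | impossible | 4.1 |
| 6 | holomorphic | metric (4.6), with a second modulus $w$ | 4.2, 4.3 |
| 8 | holomorphic | the 7-brane metric, no masses | 4.1 |

*Table 1. Backgrounds with $n$ right-moving supercharges. Special members of a family can have more.*

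The case $n=6$ corrects [1]. The twist proposed there leaves six supercharges neutral, but on a curved background they require different scalar masses. That an auxiliary field enters the count of supercharges is familiar at constant coupling [3, App. E]. We find that the mismatch can be repaired by fermion masses, and we determine all ways to do so. Six chiral supercharges have also appeared in a different setting, on D1-branes in flux backgrounds [12].

The method rests on a fact known from light-cone gauge [13]: a right-moving supercharge acts algebraically between the eight bosons and eight fermions. Supersymmetry then becomes a statement about one real $8\times8$ matrix.

Our analysis is classical. The solution is explicit for $n\geq5$, for twists without masses, and for non-holomorphic $\tau$ without a background two-form. In the other cases with $n\le4$ we give necessary and sufficient equations but not their general solution. We do not provide brane realizations of the new backgrounds.

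The supersymmetry conditions are derived in section 2. Section 3 treats non-holomorphic couplings and section 4 the case $n\ge5$. Spectra and anomalies are in section 5. The appendices contain the Maxwell equations and the extension to non-abelian gauge groups.

## 2 Backgrounds for $N=4$ SYM with Varying Coupling

### 2.1 Fields and Couplings

We take the metric

$$
ds^2=-dx^+dx^-+\rho\,|dz|^2 , \tag{2.1}
$$

since a warp factor can be removed by a Weyl transformation. Here $C$ is a connected Riemann surface from which the positions of defects have been deleted. All components refer to unit frames. The symbols $\nabla$ and $\bar\nabla$ denote $\rho^{-1/2}\partial_z$ and $\rho^{-1/2}\partial_{\bar z}$, covariantized with all connections, and $\Delta=-\frac12(\nabla\bar\nabla+\bar\nabla\nabla)$. The curvature of a bundle is $\Theta=[\nabla,\bar\nabla]$, so that its degree is $\frac1\pi\int\operatorname{tr}\Theta$.

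The coupling $\tau=\tau_1+i\tau_2$ is any smooth function, up to $SL(2,\mathbb Z)$ transitions. The duality bundle $\mathcal L_D$ has connection $d-i\,d\tau_1/2\tau_2$. We set $\mathcal K=K_C\otimes\mathcal L_D$ and

$$
\kappa=\frac1\rho\left(\partial\bar\partial\log\rho+\frac{|\partial\tau|^2-|\bar\partial\tau|^2}{4\tau_2^2}\right),\qquad
p=\frac{i\,\partial\bar\tau}{2\tau_2\sqrt\rho}. \tag{2.2}
$$

The function $\kappa$ is the curvature of $\mathcal K$. The section $p$ of $K_C\otimes \mathcal L_D^2$ vanishes exactly when $\tau$ is holomorphic. Both are covariant under $SL(2,\mathbb R)$.

The spin, duality and $SU(4)_R$ connections combine into a rank four Hermitian bundle $\mathcal S$ with unitary connection, subject to $\det\mathcal S=\mathcal K^{-2}$. Right-moving supersymmetry parameters are sections of $\mathcal S$. The right-moving fermions $\psi$ are sections of $\mathcal F=\mathcal K\otimes\mathcal S$, and the left-moving fermions $\lambda$ are sections of $\mathcal F\otimes\bar K_C$. We regard these as real bundles of rank eight with $\langle\psi,\psi'\rangle=\operatorname{Re}\psi^\dagger\psi'$, and take adjoints accordingly.

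The scalars form an antisymmetric matrix $\phi\in\mathcal K\otimes\Lambda^2\mathcal S$ with $\bar\phi=*\phi$, where $(*\phi)_{ij}=\frac12\epsilon_{ijkl}\phi^{kl}$. The bilinear scalar product of antisymmetric matrices is defined by

$$
a(*b)+b(*a)=(*a)b+(*b)a=-2\,(a\cdot b)\,\mathbf 1 . \tag{2.3}
$$

For the gauge field we use

$$
u_\pm=2\sqrt{\tau_2/\rho}\;F_{\pm z},\qquad H=\sqrt{\tau_2}\,\big(F_{+-}-\tfrac i2F_{12}\big),
$$

where $F_{12}$ is the orthonormal component along $C$. The abelian Lagrangian is

$$
\begin{aligned}
\mathcal L={}&\tau_2^{-1}\operatorname{Re}\!\big[-i\tau\,(u_+\bar u_-+H^2)\big]
+2\operatorname{Re}\big(\bar H\,\ell(\phi)\big)-\big(\operatorname{Im}\ell(\phi)\big)^2\\
&+\partial_+\phi\cdot\partial_-\phi-\phi\cdot(\Delta+V)\phi
+i\langle\psi,\partial_-\psi\rangle+i\langle\lambda,\partial_+\lambda\rangle-2i\langle\lambda,D\psi\rangle ,
\end{aligned} \tag{2.4}
$$

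with

$$
\ell(\phi)=2\,t\cdot\phi,\qquad D\psi=\bar\nabla\psi+M\bar\psi,\qquad D^\dagger\lambda=-\nabla\lambda+M^T\bar\lambda . \tag{2.5}
$$

The couplings are arbitrary smooth fields on $C$:

- $M=E+T$ is a complex $4\times4$ matrix. Its symmetric part $E$ is the fermion mass, and its antisymmetric part $T$ is the Pauli coupling to a background two-form.
- $t$ is a complex antisymmetric matrix coupling $\phi$ to the field strength.
- $V$ is a real symmetric scalar mass matrix.

This class contains every conformal supergravity background [9] whose fields are invariant under the 2d Poincaré group. In supergravity $t$ and $\operatorname{tr}V$ are fixed by the other fields, whereas we leave them free. All statements below refer to this class of actions.

To write the bosonic equations, put $X=(u_+,\partial_+\phi)$, $G=H-i\operatorname{Im}\ell(\phi)$ and $B=G+\ell(\phi)$. Define

$$
\mathfrak d\,u=\bar\nabla u+p\,\bar u,\qquad \mathcal D(u,\phi)=\mathfrak d\,u-\ell(\phi).
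$$

In terms of $a=2\sqrt{\tau_2/\rho}\,A_z$, appendix A gives, for variations with $\delta A_+=0$,

$$
\begin{gathered}
\delta\mathcal L=-2\sqrt{\tau_2}\,\delta A_-\,\mathcal E_0-2\langle\delta(a,\phi),\mathcal E\rangle ,\\
\mathcal E_0=\partial_+B-\mathfrak d\,u_+,\qquad
\mathcal E=\partial_-X+\mathcal D^\dagger G+\big(0,(\Delta+V)\phi\big).
\end{gathered} \tag{2.6}
$$

On shell, $\partial_+\partial_-X=-\mathcal MX$ and $\partial_+\partial_-\psi=-D^\dagger D\psi$, where

$$
\mathcal M=\mathcal D^\dagger\mathcal D+\big(0\oplus(\Delta+V)\big). \tag{2.7}
$$

### 2.2 Supersymmetry Conditions

For $\xi\in\mathcal S$ let

$$
\gamma_\xi(u,\phi)=u\,\xi+\phi\,\bar\xi . \tag{2.8}
$$

By (2.3), $|\gamma_\xi X|=|\xi||X|$. Thus $\gamma_\xi^\dagger\gamma_{\xi'}+\gamma_{\xi'}^\dagger\gamma_\xi=2\langle\xi,\xi'\rangle$, and the $\gamma_\xi$ are $SO(8)$ gamma matrices. A right-moving supersymmetry with Grassmann parameter $\epsilon$ acts as

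$$
\begin{gathered}
\delta(a,\phi)=-i\epsilon\,\gamma_\xi^\dagger\psi,\qquad \delta A_-=-i\epsilon\,\tau_2^{-1/2}\langle\xi,\lambda\rangle,\qquad\delta A_+=0,\\
\delta\psi=\epsilon\,\gamma_\xi X,\qquad \delta\lambda=\epsilon\Lambda,\qquad \Lambda=H\xi+(\bar\nabla\phi)\bar\xi+b(\phi).
\end{gathered} \tag{2.9}
$$

This is the flat space rule with a parameter $\xi(z,\bar z)$. The term $b(\phi)$ is an arbitrary linear term without derivatives, the only correction allowed by dimension and boost weight. By (2.6), the action is invariant if and only if

$$
\partial_+\Lambda-D\gamma_\xi X=\mathcal E_0\,\xi,\qquad
\partial_-\gamma_\xi X+D^\dagger\Lambda=\gamma_\xi\,\mathcal E \tag{2.10}
$$

hold off shell.

The first equation reads

$$
\partial_+\big[\Lambda-B\xi-D(\phi\bar\xi)\big]=u_+\bar\nabla\xi+\bar u_+(M\bar\xi-p\,\xi).
$$

The bracket is algebraic in $\phi$, so both sides vanish separately. Hence $\Lambda=B\xi+D(\phi\bar\xi)$, $\bar\nabla\xi=0$ and $M\bar\xi=p\,\xi$.

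In the second equation $B$ and $\phi$ are independent, and $G=B+\mathcal D(0,\phi)$. It therefore splits into

$$
D^\dagger(B\xi)=\gamma_\xi\mathcal D^\dagger B,\qquad D^\dagger D\,\gamma_\xi(0,\phi)=\gamma_\xi\mathcal M(0,\phi). \tag{2.11}
$$

Since $\ell^\dagger B=\bar B\,t+B\,{*\bar t}$, the first of these says $\nabla\xi=(*\bar t)\bar\xi$ and $(t-2T)\bar\xi=0$. As $*\bar t$ is antisymmetric, inner products $\langle\xi,\xi'\rangle$ of solutions are constant, and we normalize $|\xi|=1$.

For the second we use

$$
D^\dagger D\psi=-\nabla\bar\nabla\psi-2T\nabla\bar\psi-(\nabla M)\bar\psi+M^T\bar M\psi . \tag{2.12}
$$

The terms with two derivatives of $\phi$ agree. With $v=\nabla\phi$, those with one derivative give

$$
-v(*t)\xi-2T(*v)\xi=2(t\cdot v)\xi,
$$

which by (2.3) is $(t-2T)(*v)\xi=0$. The vectors $(*v)\xi$ and $\bar\xi$ span $\mathbb C^4$, so $t=2T$.

Given these conditions, $\gamma_\xi^\dagger D^\dagger D\gamma_\xi-\mathcal M$ is self-adjoint. It annihilates $(u,0)$, by the first equation of (2.11) with $B=\mathfrak d u$, and it has order zero on $(0,\phi)$. It is therefore a symmetric matrix acting on $\phi$ alone, and it vanishes for a unique choice $V=V_\xi$.

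We conclude that **$\xi$ generates a symmetry if and only if** $t=2T$, $V=V_\xi$ and

$$
\bar\nabla\xi=0,\qquad \nabla\xi=S\bar\xi,\qquad M\bar\xi=p\,\xi,\qquad\text{where } S=2\,{*\bar T}. \tag{2.13}
$$

In that case $D^\dagger D\,\gamma_\xi=\gamma_\xi\mathcal M$.

It remains to decide when two solutions have the same $V_\xi$. By (2.12), $D^\dagger D=\hat\Delta+P$, where $\hat\Delta$ is the Laplacian of the metric connection $\hat\nabla\psi=\nabla\psi+2\sqrt\rho\,d\bar z\,T\bar\psi$ and

$$
P\psi=\big(-\tfrac12\Theta_{\mathcal F}+M^T\bar M+2T\bar T\big)\psi-(\nabla E)\bar\psi . \tag{2.14}
$$

The split of such an operator into a Laplacian and a symmetric potential is unique, and the Laplacian is determined by the derivative terms. These terms are the same in $\gamma_\xi^\dagger D^\dagger D\gamma_\xi$ for all solutions $\xi$. Hence **two solutions of (2.13) are symmetries of the same action if and only if**

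$$
[\,P,\ \gamma_\xi\gamma_{\xi'}^\dagger\,]=0 . \tag{2.15}
$$

Appendix B shows that (2.13) and (2.15) are also necessary and sufficient for every compact gauge group. For non-abelian groups this is a statement within each duality frame, as S-duality transitions are not Lagrangian operations.

Let $W$ be the real vector space of supersymmetries, $n=\dim W$, and let $U_z\subset\mathcal S_z$ be the complex span of $W$ at $z$. For an orthonormal basis of $W$, the $n-1$ operators $\gamma_{\xi_a}\gamma_{\xi_1}^\dagger$ with $a>1$ are anticommuting complex structures. They preserve each eigenspace of $P$. So

$$
\text{eigenspaces of }P\text{ have dimension divisible by }
\begin{cases}4,& n\ge3,\\ 8,& n\ge5.\end{cases} \tag{2.16}
$$

Left-moving supercharges follow by exchanging $x^\pm$, together with $\tau\to-\bar\tau$ and $\psi\leftrightarrow\bar\lambda$. This replaces $\mathcal S$ by the conjugate of $\mathcal S\otimes K_C$. If $T=0$, there are thus none unless $\mathcal S\otimes K_C$ has a parallel section.

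### 2.3 Duality Twists

A duality twist in the sense of [1] has $M=0$. Then (2.13) requires $\tau$ to be holomorphic and $\xi$ to be parallel, and $P=-\frac12\Theta_{\mathcal F}$. The operator $\gamma_{i\xi}\gamma_\xi^\dagger$ equals $i$ on $\mathcal K\otimes\xi$ and $-i$ on its complement, so it commutes with $P$. Hence $W$ is a complex space. Write $\mathcal F=(\mathcal K\otimes U)\oplus N$.

For $n=2$, the connection on the rank three bundle $N$ is arbitrary, with $\det N=\mathcal K$. This includes the CY$_4$ and CY$_5$ twists of [1].

For $n=4$, (2.16) forces $P$ to be a scalar on $N$, so $N$ is a flat $SU(2)$ bundle. This is also sufficient. Indeed, for $\xi\in U$ the map $\gamma_\xi$ sends the $U\otimes U^\perp$ components of $\phi$ onto $N$ and all other bosons onto $\mathcal K\otimes U$, so $\gamma_\xi\gamma_{\xi'}^\dagger$ preserves both summands. Trivial $N$ gives the CY$_3$ twist.

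The twist in section 3.4 of [1] corresponds to $\mathcal S=\mathcal O^{\oplus3}\oplus\mathcal K^{-2}$. It has six parallel parameters, but

$$
P=-\tfrac\kappa2\ \text{ on }\mathcal K^{\oplus3},\qquad P=+\tfrac\kappa2\ \text{ on }\mathcal K^{-1}. \tag{2.17}
$$

The real multiplicities are $6$ and $2$. By (2.16), **this twist preserves at most two right-moving supercharges, for any scalar masses, unless $\kappa\equiv0$.**

The zero-modes show the same obstruction. On $\mathbb P^1$ with $\deg\mathcal L_D=3$ one has $\mathcal F=\mathcal O(1)^{\oplus3}\oplus\mathcal O(-1)$. This gives $12$ real right-moving fermions, whereas $(0,6)$ multiplets require a multiple of $8$.

## 3 Chiral Theories with Non-Holomorphic Coupling

In this section $T=0$ and $p\not\equiv0$, so that the elements of $W$ are parallel. The expression $\xi'^\dagger E\bar\xi=p\,\xi'^\dagger\xi$ is symmetric in $\xi$ and $\xi'$, so the constant $\xi'^\dagger\xi$ is real. An orthonormal basis of $W$ is therefore a unitary frame of $U$, and $n\le4$. With respect to $\mathcal S=U\oplus U^\perp$,

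$$
E=p\,\mathbf 1_n\oplus E',\qquad P\psi=\big(|p|^2-\tfrac\kappa2\big)\psi-(\nabla p)\bar\psi\quad\text{on }\mathcal K\otimes U. \tag{3.1}
$$

To impose (2.15), complete this basis to a unitary frame of unit volume. Identify its real span with the quaternions $\mathbb H$, with units $\mathbf i,\mathbf j,\mathbf k$ and conjugation $c\mapsto c^*$. Then $\phi=\phi_++i\phi_-$, where the real self-dual and anti-self-dual matrices $\phi_\pm$ act as left and right multiplication by imaginary quaternions.

For real $\xi$, (2.8) becomes $\gamma_\xi(x,y)=x\xi+i\,\xi y$ with $x,y\in\mathbb H$. Writing $\psi=c_1+i\,c_2^*$, we obtain

$$
\gamma_\xi\gamma_{\xi'}^\dagger:\ (c_1,c_2)\mapsto(c_1\,\xi'^*\xi,\ c_2\,\xi'\xi^*). \tag{3.2}
$$

For orthonormal imaginary $\xi,\xi'$ this is right multiplication of both entries by $\xi\xi'$.

### 3.1 $(0,1)$ and $(0,2)$ Theories

For $n=1$ there is no further condition. The coupling, the metric, $E'$ and the connection on $U^\perp$ are arbitrary, subject to $\det U^\perp=\mathcal K^{-2}$. A generic choice has exactly $(0,1)$ supersymmetry.

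For $n=2$ take $W=\langle\mathbf i,\mathbf j\rangle$. Right multiplication by $\mathbf k$ commutes with (3.1). On the $SU(2)$ bundle $N=\mathcal K\otimes U^\perp$ it is the antilinear quaternionic structure $J$. Write $E'\bar\psi=\Phi J\psi$ with $\Phi$ traceless. Since $J\Phi J^{-1}=-\Phi^\dagger$,

$$
P|_N=-\tfrac12\Theta_N+\Phi\Phi^\dagger-(\nabla\Phi)J .
$$

This commutes with $J$ if and only if

$$
\Theta_N=[\Phi,\Phi^\dagger],\qquad \nabla\Phi+\bar\nabla\Phi^\dagger=0 . \tag{3.3}
$$

These are the Hermitian and anti-Hermitian parts of $[\nabla-i\Phi^\dagger,\bar\nabla+i\Phi]=0$. The backgrounds are therefore given by a flat $SL(2,\mathbb C)$ connection together with any Hermitian metric on $N$.

In particular, **every smooth coupling and every metric admit two right-moving supercharges**: take $N$ trivial and $\Phi=0$. The existence of this solution is suggested by the Vafa-Witten twist of an M5-brane [14], applied to the torus fibration over $C$.

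If $\tau$ is holomorphic and (3.3) is strengthened to the Hitchin equations [15] by imposing $\nabla\Phi=0$, then $P$ is a scalar on both $\mathcal K\otimes U$ and $N$. By section 2.3 there are then four supercharges.

### 3.2 $(0,3)$ and $(0,4)$ Theories

For $n=3$ take $W=\operatorname{Im}\mathbb H$. Then $U^\perp=\mathcal K^{-2}$, and $E'$ is a single mass $m$ with $\bar m\in K_C^3\otimes\mathcal L_D^2$. On this line,

$$
P\psi=\big(|m|^2+\tfrac\kappa2\big)\psi-(\nabla m)\bar\psi. \tag{3.4}
$$

The operator $P$ commutes with right multiplication precisely if it acts on the pair $(c_1,c_2)$ by the same $2\times2$ matrix in all four quaternionic directions. The conjugation in $c_2^*$ changes the sign of $\operatorname{Im}\psi$ in the three imaginary directions. Comparing (3.1) and (3.4) thus gives

$$
\kappa=|p|^2-|m|^2,\qquad \bar\nabla\bar m=\nabla p . \tag{3.5}
$$

For $n=4$ the bundle $\mathcal S$ is trivial, so $\kappa=0$. The same comparison with $m=p$ gives $\operatorname{Im}\nabla p=0$ in a parallel frame, after which $P$ commutes with all of (3.2). This is the $SO(3)\times SO(3)$ invariant family of [10]. A solution of (3.5) with $\kappa\not\equiv0$ consequently has exactly three right-moving supercharges.

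Such solutions exist on a torus. Let $z=x+iy$ with $x,y$ of period one, and set

$$
\rho=e^{\omega(x)},\qquad \tau=ie^{s(x)},\qquad m=\rho^{-1/2}r(x),\qquad q=s'/4 .
$$

Then $p=\rho^{-1/2}q$, and (3.5) becomes

$$
\omega''=4(q^2-r^2),\qquad (q-r)'=\omega'(q+r).
$$

For a constant $c>0$ and $\beta=\sin2\pi x$, these are solved by

$$
q-r=c\cosh\beta,\qquad q+r=\tfrac12\beta',\qquad \omega'=2c\sinh\beta . \tag{3.6}
$$

The function $\omega$ is periodic, while $\tau(x+1)=\eta^2\tau(x)$ with $\log\eta=c\int_0^1\cosh\beta\,dx$. Choose $c$ so that $\eta+\eta^{-1}$ is an integer greater than two. A constant $SL(2,\mathbb R)$ transformation then conjugates the monodromy into $SL(2,\mathbb Z)$.

Since $\omega''\not\equiv0$, we have $\kappa\not\equiv0$. Moreover $\mathcal S\otimes K_C$ is locally $K_C^{\oplus3}\oplus K_C^{-1}$ and has no parallel section. The theory has exactly $(0,3)$ supersymmetry. The curvature is essential here, in agreement with the absence of three-dimensional $N=3$ Janus configurations in flat space [9].

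## 4 Theories with More than Four Supercharges

We now allow arbitrary $M$ and assume $n\ge5$.

### 4.1 The Allowed Values of $n$

At each point, $W$ is a real subspace of $\mathbb C^4$ of dimension at least five, so it contains a complex line. Applying $M\bar\xi=p\,\xi$ to $\xi$ and $i\xi$ gives $p=0$. Thus $\tau$ is holomorphic and $M\bar U=0$, where $U_z$ has rank three or four. By (2.16), $P$ is a scalar at each point. Conversely, if $P$ is a scalar then (2.15) holds for all solutions of (2.13).

On the open set where $U$ has rank four we have $M=0$. The sections in $W$ are parallel there, so their Gram determinants are locally constant and the set is also closed. If it is non-empty, then $M\equiv0$ and $\mathcal S$ is trivial. It follows that $\kappa=0$, $P=0$ and $n=8$. Locally $\rho=\tau_2|h|^2$ with $h$ holomorphic, which is the 7-brane metric [16].

Otherwise $U$ has rank three everywhere. Let $\nu$ be a local unit normal to $U$. Then

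$$
M=(m\,\nu+\mu)\,\nu^T,\qquad \mu\in U,\qquad S^{ab}=\epsilon^{abc}\bar\mu_c , \tag{4.1}
$$

with indices in $U$. Since $S$ takes values in $U$, (2.13) shows that the connection preserves $U$.

The first two equations of (2.13) define a metric connection on $U$, viewed as an oriented real bundle of rank six. It has five parallel sections, and hence a sixth. The sixth obeys $M\bar\xi=0$ and is a supersymmetry because $P$ is a scalar. Therefore $n=6$.

**The values $n=5$ and $n=7$ never occur.** Together with the examples in sections 2.3, 3 and 4.3 this proves (1.1).

### 4.2 The General $(0,6)$ Background

For every $\xi\in U$, the integrability condition of (2.13) is $\Theta_U\xi=-(\bar\nabla S)\bar\xi-S\bar S\xi$. Its antilinear and linear parts give

$$
\nabla\mu=0,\qquad \Theta_U=|\mu|^2-\mu\mu^\dagger . \tag{4.2}
$$

From $\det\mathcal S=\mathcal K^{-2}$, the line $U^\perp$ has curvature $-2\kappa-2|\mu|^2$. Also, (4.1) gives

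$$
M^T\bar M+2T\bar T=-\tfrac12\mu\mu^\dagger+\big(|m|^2+\tfrac12|\mu|^2\big)\nu\nu^\dagger .
$$

Substituting in (2.14),

$$
P\psi=\begin{cases}-\frac12\big(\kappa+|\mu|^2\big)\psi&\text{on }\mathcal K\otimes U,\\[2pt]
\big(\frac\kappa2+|m|^2+\frac32|\mu|^2\big)\psi-(\nabla m)\bar\psi&\text{on }\mathcal K\otimes U^\perp .\end{cases}
$$

This is a scalar if and only if

$$
\nabla m=0,\qquad \kappa+|m|^2+2|\mu|^2=0,\qquad\text{and then}\quad P=\tfrac12\big(|m|^2+|\mu|^2\big). \tag{4.3}
$$

These equations can be integrated. The six supersymmetries are holomorphic sections of $U$ and form a real orthonormal frame. The kernel of $W\otimes\mathbb C\to U$ is therefore a holomorphically varying maximal isotropic subspace of $\mathbb C^6$. It defines a holomorphic map

$$
[f]:C\to SO(6)/U(3)=\mathbb P^3,
$$

where $f$ denotes a local non-vanishing holomorphic lift to $\mathbb C^4$. The bundle $U$ is the pullback of the universal quotient bundle with its Chern connection. The latter has determinant $\mathcal O(2)$, so the trace of (4.2) yields

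$$
\rho\,|\mu|^2=\partial\bar\partial\log|f|^2 . \tag{4.4}
$$

Conversely, any such map gives a solution of the first two equations in (2.13). The Chern connection is the complex-linear part of the trivial connection on $W$, and $S$ is determined by the antilinear part.

By (4.3), $\bar m$ is a holomorphic section of a line bundle of curvature $\rho^{-1}\partial\bar\partial\log\rho-2|m|^2$. Hence $\rho|m|^2$ obeys the Liouville equation $\partial\bar\partial\log(\rho|m|^2)=2\rho|m|^2$ away from its zeros. Locally,

$$
\rho\,|m|^2=\frac{|\partial w|^2}{4w_2^2} \tag{4.5}
$$

for a holomorphic map $w=w_1+iw_2$ to the upper half plane, which is constant if $m\equiv0$. Since $\rho\kappa=\partial\bar\partial\log(\rho/\tau_2)$, the middle equation of (4.3) integrates to

$$
\rho=\frac{\tau_2\,w_2}{|f|^4}, \tag{4.6}
$$

after absorbing a holomorphic factor into $f$.

Any holomorphic $\tau$, $w$ and $f$ define a local solution in this way. Indeed, (4.6) gives the bundle of $\bar m$ the curvature needed for a holomorphic section of norm (4.5) to exist. **Equations (4.1) and (4.4)–(4.6) thus describe all backgrounds with six right-moving supercharges.**

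### 4.3 Compact Curves

Let $C$ be the complement of finitely many points in a compact curve $\bar C$ of genus $g$. Let $\tau$ be the period of an elliptic surface over $\bar C$ with singular fibers of type $I_b$, and put $d=\deg\mathcal L_D>0$. We exclude conical singularities by assuming $\log\rho=o(\log|z|)$ at each deleted point.

Since $\kappa\le0$, the function $\log(\rho/\tau_2)$ is superharmonic. It has no point masses by our assumption, so $\int\kappa=\pi(2g-2+d)$. By (4.3) the map $[f]$ has finite area. It therefore extends to $\bar C$, with some degree $k\ge0$, and

$$
2-2g-d=\frac1\pi\int|m|^2+2k . \tag{4.7}
$$

This forces $g=0$, $k=0$ and $d\le2$.

If $d=2$, then $M=0$ and $\mathcal K$ is trivial with a flat metric, so in fact $n=8$. This is the K3 case of [1].

If $d=1$, then $\bar m$ is a non-zero holomorphic section over $C$ of $K^3\otimes\mathcal L_D^2=\mathcal O(-4)$, and so it cannot be bounded. Hence **exactly six supercharges require a rational elliptic surface and a singular fermion mass.**

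This case is realized. Take two rational elliptic surfaces over $\mathbb P^1$, with twelve $I_1$ fibers each and disjoint discriminants. Let $\tau$ and $w$ be their periods, and $\mathcal L_D$ and $\mathcal L_w$ their duality bundles. The product $K\otimes\mathcal L_D\otimes\mathcal L_w$ is trivial. Define $\rho$ by giving its holomorphic section unit norm, so that $\mathcal K=\mathcal L_w^{-1}$ as Hermitian bundles. Set

$$
\mathcal S=\mathcal O^{\oplus3}\oplus\mathcal K^{-2},\qquad \mu=0,\qquad \bar m=\frac{i\,\partial w}{2w_2\sqrt\rho}. \tag{4.8}
$$

The last expression is a globally defined holomorphic section of $K\otimes\mathcal L_w^{-2}=K^3\otimes\mathcal L_D^2$ on $C$. Also $\kappa=-|m|^2$, so (4.3) holds.

There are no left-moving supercharges, because every summand of $\mathcal S\otimes K=K^{\oplus3}\oplus(\mathcal L_w\otimes\mathcal L_D^{-1})$ is curved. The theory has exactly $(0,6)$ supersymmetry.

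The R-symmetry bundle in (4.8) is the one proposed in [1]. What completes it is the mass $m$, which is singular at twelve further defects. The metric is the two-modulus cosmic string metric that also occurs in [17].

## 5 Spectra and Anomalies

In this section the gauge group is $U(1)$.

### 5.1 Spectrum for Arbitrary Coupling

Consider any supersymmetric background with $T=0$ and with the monodromy of an elliptic surface having $12d>0$ fibers of type $I_1$. Near these points we assume that $\tau$ is the period of that surface and $E=0$. We also assume that $\rho/\tau_2$ and the metric on $\mathcal F$, in a holomorphic frame, extend smoothly and positively across them. Elsewhere $\tau$ is arbitrary. We count modes of finite action.

The operators $D$ and $\mathfrak d$ then extend to real-linear Cauchy-Riemann operators on $\bar C$. On a bundle of rank $r$, such an operator has real index $2\deg+2r(1-g)$ [18, App. C]. Since $\det\mathcal F=\mathcal K^2$,

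$$
\operatorname{ind}D=4d,\qquad \operatorname{ind}\mathfrak d=2(g-1+d). \tag{5.1}
$$

If $\mathfrak d^\dagger G=0$, then $\bar G$ solves a Cauchy-Riemann equation on a line bundle of degree $-d$. A non-zero solution has only isolated zeros of positive index [18, §2.3], so $G=0$. There is thus no massless vector. The gauge field gives $b_+=2(g-1+d)$ right-moving chiral bosons, which solve $\mathfrak d\,u_+=0$.

To count the left-movers, combine a one-form $\alpha$ on $C$ and its dual $\tau_1\alpha\pm\tau_2*\alpha$ into a form with values in the rank two local system $\mathbb V$. The two signs correspond to the two 2d chiralities. They are the eigenspaces of the Hodge star combined with the complex structure of $\mathbb V$, an involution that exchanges closed and co-closed forms. For a massless mode, the Bianchi identity and Gauss law state that the form is closed. The chiral bosons of both kinds therefore make up the $L^2$ harmonic one-forms with values in $\mathbb V$.

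Zucker's theorem [19] identifies the $L^2$ cohomology of a polarized variation of Hodge structure on a punctured curve, with Poincaré metric at the punctures, with $H^*(\bar C,j_*\mathbb V)$, where $j:C\to\bar C$ is the inclusion. It was applied to F-theory in [20]. Harmonic one-forms depend only on the conformal class of the metric. Changing $\tau$ on a compact set changes the $L^2$ norms by bounded factors and leaves the cohomology unchanged. Hence

$$
b_++b_-=\dim H^1(\bar C,j_*\mathbb V)=4g-4+12d,\qquad b_-=10d+2g-2. \tag{5.2}
$$

Finally, $D^\dagger D$ is conjugate to $\mathcal M=\mathfrak d^\dagger\mathfrak d\oplus(\Delta+V)$. With $\mathsf N=\dim\ker D$ we obtain table 2.

| Real 2d field | Multiplicity |
|---|---|
| Right-moving chiral boson | $2(g-1+d)$ |
| Left-moving chiral boson | $10d+2g-2$ |
| Non-chiral scalar | $\mathsf N-2(g-1+d)$ |
| Right-moving fermion | $\mathsf N$ |
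| Left-moving fermion | $\mathsf N-4d$ |

*Table 2. Massless spectrum for $T=0$ and arbitrary coupling.*

The free field central charges and the gravitational anomaly are

$$
c_R=\tfrac32\mathsf N,\qquad c_L=\tfrac32\mathsf N+6d,\qquad c_L-c_R=6d . \tag{5.3}
$$

The excess $b_--b_+=8d$ equals the number of 3–7 Fermi multiplets in [1]. Here it follows from the 4d field equations, and it persists for non-holomorphic $\tau$.

For the $(0,2)$ background of section 3.1 with trivial $N$ and $\Phi=0$, we have $D=\mathfrak d\oplus\mathfrak d\oplus\bar\nabla\oplus\bar\nabla$ and $\mathsf N=4(g+d)$. The counts of massless modes are then those of the $(0,4)$ string in [1], although only two supercharges remain.

### 5.2 Spectrum of the $(0,6)$ Theories

At the singularities of $M$ we define $D$ as the closure of the operator on compactly supported sections, and use the corresponding domain for the bosons. This respects supersymmetry, because $\gamma_\xi$ identifies the two quadratic forms.

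By (4.3), $D^\dagger D=\hat\Delta+P$ with $P\ge0$. A zero-mode must be $\hat\nabla$-parallel and requires $P\equiv0$. In that case $M=0$ and $\mathcal K$ has a parallel section, so that $n=8$. **A background with exactly six right-moving supercharges has no massless right-movers.**

The left-moving fermions are the $L^2$ solutions of $D^\dagger\lambda=0$. For the background (4.8), the three components of $\bar\lambda$ along $U$ are holomorphic sections of $K\otimes\mathcal L_w=\mathcal O(-1)$, and so they vanish. The fourth obeys

$$
\bar\nabla\bar\lambda-\frac{i\,\partial w}{2w_2\sqrt\rho}\,\lambda=0 .
$$

This is the equation (A.3) for left-moving Maxwell modes, with $\tau$ replaced by $w$. By (5.2) it has eight real solutions. The gauge field contributes eight left-moving bosons by the same formula.

The massless sector of (4.8) therefore consists of eight left-moving bosons and eight left-moving Majorana-Weyl fermions, with

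$$
(c_L,c_R)=(12,0). \tag{5.4}
$$

## Appendix A: Maxwell Equations with Varying Coupling

Put $\sigma=-i\tau$ and $\alpha_\pm=\rho^{-1/2}F_{\pm z}$. In (A.1) and (A.2), $\nabla$ contains only the Levi-Civita connection. The Bianchi identities are

$$
\partial_\pm F_{12}=-4\operatorname{Im}\bar\nabla\alpha_\pm,\qquad \partial_+\alpha_--\partial_-\alpha_+=-\nabla F_{+-}. \tag{A.1}
$$

Varying (2.4), with $\varepsilon=\rho^{-1/2}\delta A_z$, gives

$$
\begin{aligned}
\delta\mathcal L={}&\delta A_-\Big[4\operatorname{Re}\bar\nabla(\sigma\alpha_+)-2\tau_2^{-1/2}\partial_+\operatorname{Re}(\sigma B)\Big]\\
&-4\operatorname{Re}\Big(\bar\varepsilon\Big[\bar\sigma\,\partial_+\alpha_-+\sigma\,\partial_-\alpha_+-i\nabla\big(\tau_2^{-1/2}\operatorname{Im}(\sigma G)\big)\Big]\Big).
\end{aligned} \tag{A.2}
$$

Note that $\operatorname{Im}B=-\frac12\sqrt{\tau_2}F_{12}$ and $\operatorname{Re}G=\sqrt{\tau_2}F_{+-}$.

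The first Bianchi identity shows that $\partial_+B-\mathfrak d\,u_+$ is real, and turns the first bracket into $-2\sqrt{\tau_2}\,(\partial_+B-\mathfrak d\,u_+)$. The second turns the second bracket into $\sqrt{\tau_2}\,(\partial_-u_++\mathfrak d^\dagger G)$. In both cases the derivatives of $\tau$ assemble into the connection of $\mathcal L_D$ and the term with $p$. The variation of the terms containing $\ell$ with respect to $\phi$ is $2\operatorname{Re}(\bar G\,\ell(\delta\phi))$. Together these give (2.6).

Exchanging $x^\pm$ and $\tau\to-\bar\tau$ gives the equation for massless left-moving modes at $t=0$,

$$
\bar\nabla u_--\frac{i\,\partial\tau}{2\tau_2\sqrt\rho}\,\bar u_-=0,\qquad u_-\in K_C\otimes\mathcal L_D^{-1}. \tag{A.3}
$$

## Appendix B: Non-Abelian Gauge Groups

Let the fields take values in a compact Lie algebra, with gauge covariant derivatives. We add the Yukawa and quartic terms of $N=4$ SYM, and allow a position-dependent cubic term of the form $\operatorname{Tr}\phi[\phi,\phi]$. Brackets of matrices below combine the Lie bracket with the matrix product. With $y=-\frac12\tau_2^{-1/2}$ and $Z=[\phi,\bar\phi]$, the standard interactions modify

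$$
D\psi\to D\psi+y[\phi,\bar\psi],\qquad \Lambda\to\Lambda+\tfrac y2Z\xi .
$$

As a section of $\mathcal L_D$, the coefficient obeys $\nabla y=-p\,y$.

Terms in the variation that are cubic in fermions contain no derivatives, and cancel pointwise as in flat space. The terms linear in fermions are governed by (2.10). Those with no factor of a mass, of $t$, of a background curvature, or of a derivative of $\xi$ or $\tau$ also cancel as in flat space.

By dimension and boost weight, the remaining terms are of two kinds. Terms linear in $F_{\mu\nu}$, $\phi$ and their covariant derivatives coincide with those of section 2.2, so the abelian conditions are still necessary. The only other terms are a background field times $[\phi,\phi]$, in the second equation of (2.10).

On the left side of that equation they arise from $D^\dagger(\frac y2Z\xi)$, and from $y[\phi,\bar\Lambda]$ through

$$
\Lambda\supset\big(\operatorname{Re}\ell(\phi)+\phi\bar S+M\bar\phi\big)\xi .
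$$

Using (2.13), they sum to $\frac y2Y\bar\xi$ with

$$
Y=ZM+ZS+M^T\bar Z+2[\phi,\operatorname{Re}\ell(\phi)]+2[\phi,\bar M\phi].
$$

Here $\ell(\phi)=4\,T\cdot\phi$. Put $T'=*\bar T$, so that $S=2T'$. The terms linear in $T$ and in $\bar T$ are, respectively,

$$
ZT-T\bar Z+4[\phi,T\cdot\phi],\qquad 2\big[\phi,\ \bar\phi\,T'+(*T')\phi+2\,T'\cdot\phi\big].
$$

The second vanishes by (2.3). The first vanishes on applying (2.3) twice:

$$
ZT=-[\phi(*T),\phi]-2[\phi,T\cdot\phi]=T\bar Z-4[\phi,T\cdot\phi].
$$

We are left with

$$
Y=ZE+E\bar Z+2[\phi,\bar E\phi]. \tag{B.1}
$$

For $E=\mathbf 1$, write $\phi=\phi_++i\phi_-$ as in section 3. Self-dual and anti-self-dual matrices commute, so $Y=4[\phi_+,\phi_+]$. This obeys the reality condition of the scalars and is proportional to the gradient of $\operatorname{Tr}\phi_+\cdot[\phi_+,\phi_+]$.

The expression (B.1) is $SU(4)$ covariant and real-linear in $E$, and the orbit of $\mathbf 1$ spans the complex symmetric matrices over $\mathbb R$. So $Y$ is the gradient of a cubic form for every $E$. It is matched on the right side of (2.10) by a unique cubic coupling, of the form $E\phi^3$ familiar from conformal supergravity [9]. This coupling does not depend on $\xi$, and no condition beyond (2.13) and (2.15) arises.

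## References

[1] C. Lawrie, S. Schäfer-Nameki and T. Weigand, *Chiral 2d theories from N=4 SYM with varying coupling*, arXiv:1612.05640.

[2] M. Bershadsky, A. Johansen, V. Sadov and C. Vafa, *Topological reduction of 4d SYM to 2d σ-models*, hep-th/9501096.

[3] F. Benini and N. Bobev, *Two-dimensional SCFTs from wrapped branes and c-extremization*, arXiv:1302.4451.

[4] L. Martucci, *Topological duality twist and brane instantons in F-theory*, arXiv:1403.2530.

[5] B. Assel and S. Schäfer-Nameki, *Six-dimensional origin of N=4 SYM with duality defects*, arXiv:1610.03663.

[6] B. Haghighat, S. Murthy, C. Vafa and S. Vandoren, *F-theory, spinning black holes and multi-string branches*, arXiv:1509.00455.

[7] C. Couzens, C. Lawrie, D. Martelli, S. Schäfer-Nameki and J.-M. Wong, *F-theory and AdS₃/CFT₂*, arXiv:1705.04679; C. Couzens, D. Martelli and S. Schäfer-Nameki, *F-theory and AdS₃/CFT₂ (2,0)*, arXiv:1712.07631.

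[8] C. Lawrie, D. Martelli and S. Schäfer-Nameki, *Theories of class F and anomalies*, arXiv:1806.06066.

[9] T. Maxfield, *Supergravity backgrounds for four-dimensional maximally supersymmetric Yang-Mills*, arXiv:1609.05905.

[10] J. Choi, J. J. Fernández-Melgarejo and S. Sugimoto, *Supersymmetric gauge theory with space-time dependent couplings*, arXiv:1710.09792; *Deformation of N=4 SYM with varying couplings via fluxes and intersecting branes*, arXiv:1801.09394.

[11] D. Gaiotto and E. Witten, *Janus configurations, Chern-Simons couplings, and the theta-angle in N=4 super Yang-Mills theory*, arXiv:0804.2907.

[12] N. Lambert, D. Orlando, S. Reffert and Y. Sekiguchi, *Extended gauge theory deformations from flux backgrounds*, arXiv:1803.05916.

[13] L. Brink, O. Lindgren and B. E. W. Nilsson, *N=4 Yang-Mills theory on the light cone*, Nucl. Phys. B212 (1983) 401.

[14] A. Gadde, S. Gukov and P. Putrov, *Fivebranes and 4-manifolds*, arXiv:1306.4320.

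[15] N. J. Hitchin, *The self-duality equations on a Riemann surface*, Proc. London Math. Soc. 55 (1987) 59.

[16] B. R. Greene, A. Shapere, C. Vafa and S.-T. Yau, *Stringy cosmic strings and noncompact Calabi-Yau manifolds*, Nucl. Phys. B337 (1990) 1.

[17] S. Hellerman, J. McGreevy and B. Williams, *Geometric constructions of nongeometric string theories*, hep-th/0208174.

[18] D. McDuff and D. Salamon, *J-holomorphic Curves and Symplectic Topology*, 2nd ed., AMS, 2012.

[19] S. Zucker, *Hodge theory with degenerating coefficients: L₂ cohomology in the Poincaré metric*, Ann. Math. 109 (1979) 415.

[20] M. R. Douglas, D. S. Park and C. Schnell, *The Cremmer-Scherk mechanism in F-theory compactifications on K3 manifolds*, arXiv:1403.1595.
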